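\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{problem}{Problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\I}{\mathbb I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
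\newcommand{\GW}{\mathrm{GW}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\RH}{\mathrm{RH}}
\DeclareMathOperator{\spn}{span}

\title{Vector fields on affine quadrics over non-real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a nondegenerate quadratic form in $N$ variables over a field of characteristic $0$, and let $2^v$ be the largest power of $2$ dividing $N$. By Adams' theorem, the quadric $q=1$ may have as few as about $2v$ independent vector fields. We show that this logarithmic behavior is special to real fields. If $-1$ is a sum of $s\geq 2$ squares, with $s$ and $r$ powers of $2$, then every such quadric has $r$ independent vector fields as soon as $sr^2$ divides $N$. Conversely, we construct quadrics over fields of level $s$ with fewer than $4\cdot 2^v/s+2\log_2 s$ independent vector fields. The existence result is deduced from a splitting theorem for stably free modules whose unimodular row has $2$-power order.
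\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a field of characteristic $0$, let $q$ be a nondegenerate quadratic form in $N$ variables over $k$, and let $X_q\subset\A^N$ be the quadric $q=1$. Denote by $\spn(X_q)$ the largest number of algebraic vector fields on $X_q$ that are everywhere linearly independent. Equivalently, this is the largest rank of a free summand of the tangent module. Throughout, $2^v$ is the largest power of $2$ dividing $N$.

In 1962, J.~F.~Adams \cite{Adams} proved that the span of the real sphere is $\RH(N)-1$. Here $\RH(N)$ is the Radon--Hurwitz number, which lies between $2v$ and $2v+2$. A question of U.~Zannier about the $2$-sphere over $\mathbb Q_2$ led A.~Ananyevskiy and M.~Levine \cite{AL}, and then Ananyevskiy and J.~Fasel \cite{AF}, to take up the problem over other fields.

\begin{problem}[Vector fields on quadrics]\label{problem}
Determine $\spn(X_q)$. In particular, how many independent vector fields are guaranteed by the number $N$ and the arithmetic of $k$ alone?
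\end{problem}

This paper concerns the second question. If real fields are allowed, Adams' theorem rules out any answer larger than $\RH(N)-1$. For a non-real field the basic invariant is the \emph{level}: the least $s$ such that $-1$ is a sum of $s$ squares, which is a power of $2$. A bound on the level does not bound the dimension of anisotropic forms, and it gives no symmetry to a general $q$. Nevertheless, we show that it raises the guaranteed number of vector fields from logarithmic to polynomial in $2^v$.

The problem is a lifting problem. Write $\St_{r+1}(N)=\GL_N/\GL_{N-r-1}$ for the variety of $(r+1)$-frames in $\A^N$. Then $\spn(X_q)\geq r$ if and only if the dotted arrow exists in
\[
\begin{tikzcd}[row sep=1.5em]
 & \St_{r+1}(N)\ar[d]\\
X_q\ar[r,hook]\ar[ur,dotted] & \A^N\setminus 0.
\end{tikzcd}
\]
Obstruction theory in the Morel--Voevodsky homotopy category makes this a stable problem, which we study by means of Moore spectra. Our main result is the following.

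\begin{thmx}[cf.\ Theorem~\ref{thm:fields}]\label{thm:A}
Let $s\geq 2$ and $r$ be powers of $2$, and suppose that $-1$ is a sum of $s$ squares in $k$. If $sr^2$ divides $N$, then $\spn(X_q)\geq r$ for every nondegenerate form $q$ in $N$ variables over $k$.
\end{thmx}

For example, over any extension of $\C$, every quadric in $2^{21}$ variables has at least $1024$ independent vector fields. The real sphere of the same dimension has $41$.

All that we use about $X_q$ is that its coordinate row has finite order in stable cohomotopy. For an arbitrary unimodular row of length $N$, one cannot guarantee that the kernel has a free summand of rank $r$ unless $N$ is divisible by a James number, and in particular by $2^r$ \cite{Raynaud}. For rows of fixed $2$-power order, a quadratic condition replaces this exponential one.

\begin{thmx}[cf.\ Theorem~\ref{thm:rows}]\label{thm:B}
Let $X$ be a smooth affine $k$-variety of dimension $d$. Let $x$ be a unimodular row of length $N$ on $X$ whose stable class is killed by $2^e$, where $e\geq 2$. Let $r$ be a power of $2$ such that $2^{e-1}r^2$ divides $N$ and $d\leq 2(N-r)-3$. Then the kernel of $x$ has a free summand of rank $r$.
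\end{thmx}

The bound in Theorem~\ref{thm:A} depends only on the ratio $2^v/s$. Our last result shows that this ratio is the correct parameter.

\begin{thmx}[cf.\ Theorem~\ref{thm:upper}]\label{thm:C}
Let $s$ be a power of $2$ with $2\leq s<2^v$. There are a field of level $s$ and a form $q$ in $N$ variables over it such that
\[\spn(X_q)<4\cdot 2^v/s+2\log_2 s-4.\]
\end{thmx}

Let $\sigma(N,s)$ be the least span of a quadric in $N$ variables over a field of characteristic $0$ and level $s$. Together, Theorems~\ref{thm:A} and~\ref{thm:C} give
\begin{equation}\label{eq:main}
\sqrt{2^v/2s}\ \leq\ \sigma(N,s)\ <\ 4\cdot 2^v/s+2\log_2 s\qquad(2\leq s<2^v).
\end{equation}

\begin{remark}
For each finite level $s\geq 2$, the estimate \eqref{eq:main} settles the type of growth of $\sigma(N,s)$: it is polynomial in $2^v$. We do not determine the exponent, which we only locate between $1/2$ and $1$. Nor do we compute the span of each individual quadric.
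\end{remark}

\subsection{Related literature}
The closest earlier work is \cite{AL} and \cite{AF}. Ananyevskiy and Levine decide when a quadric with a rational point has one nowhere vanishing vector field. The results of Ananyevskiy and Fasel imply, among other things, that the sphere is parallelizable when $-1$ is a product of sums of $N$ squares. Explicit trivializations were found by M\"uller \cite{Mu1,Mu2}. We know of no earlier lower bound for arbitrary quadrics over fields of given level that exceeds the Radon--Hurwitz bound.

The passage from Stiefel manifolds to Thom spectra over projective spaces is due to James and Atiyah \cite{James,Atiyah}; we use the form given by Woodward \cite{Woodward}. A motivic version of James' method was applied to universal stably free modules by Gant and Williams \cite{GW}. The proof of Theorem~\ref{thm:C} rests on Vishik's isotropic motivic cohomology \cite{Vishik}. It also uses two ideas of Tanania: his computation of isotropic cobordism \cite{Ta1}, and his discovery that in the real isotropic category the class of $-1$ measures classical Adams filtration \cite{Ta2}. We prove the versions that we need over a field of finite level. Playing differences of Adams operations against Adams filtration is a classical device; see \cite{Milgram}.

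\subsection{Paper outline}
Section~\ref{sec:stiefel} reduces the existence of free summands to a lifting problem for a finite motivic spectrum. In Section~\ref{sec:orient} we solve that problem modulo powers of $2$ and deduce Theorems~\ref{thm:A} and~\ref{thm:B}. The main step is Proposition~\ref{prop:double}. Section~\ref{sec:upper} proves Theorem~\ref{thm:C} and is independent of Section~\ref{sec:orient}.

\subsection{Preliminaries and conventions}
All fields have characteristic $0$. We refer to \cite{Morel} for $\A^1$-homotopy sheaves and Moore--Postnikov towers, and to \cite{Lam} for quadratic forms. We fix the following notation.
\begin{enumerate}
\item $\SH(k)$ is the stable motivic homotopy category, $\Sph$ is its unit, and $T=S^{2,1}$. The \emph{coweight} of $\pi_{a,b}$ is $a-b$. We write $\pi_jE=\bigoplus_b\pi_{j+b,b}E(k)$. Topological spectra are regarded as constant motivic spectra.
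\item By Morel's theorem, $\pi_j\Sph=0$ for $j<0$ and $\pi_0\Sph=K^{MW}_*(k)$. We put $\rho=[-1]\in\pi_{-1,-1}\Sph$ and $h=1+\langle-1\rangle\in\pi_{0,0}\Sph=\GW(k)$.
\item A unimodular row of length $N\geq2$ on $X$ is a morphism $x\colon X\to\A^N\setminus0$. We point the target by $e_1$. The \emph{stable class} of $x$ is the resulting map $\xi\colon\Sigma^\infty X_+\to\Sigma^{-1}T^N$.
\item For $Y\subset\PP^r$ open, $\Th(Y;n)$ is the Thom spectrum of the virtual bundle $\cO^{n}-\cO(1)^{n}$ on $Y$. We set $E^i(Y;n)=[\Th(Y;n),\Sigma^iE]$.
\item The coordinates on $\PP^r$ are $\lambda_0,\dots,\lambda_r$, and $\PP^{r-1}$ is the hyperplane $\lambda_r=0$. We write $\cP_r$ for the dual of $\Th(\PP^r;N)$. Thus $\cP_0=\Sph$, and by purity the restriction $\cP_r\to\cP_{r-1}$ has fiber $T^{-r}$.
\end{enumerate}

\section{Stiefel varieties and Thom spectra}\label{sec:stiefel}
In this section we approximate $\St_{r+1}(N)$ by an infinite loop space. The comparison map is built in Section~\ref{ss:comparison}, and Section~\ref{ss:criterion} draws the consequence for stably free modules.

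\subsection{The comparison map}\label{ss:comparison}
We use the motivic Freudenthal theorem \cite[Theorem 1]{ABH}. It says that if $\mathcal X$ is weakly $S^{p,w}$-cellular with $p-w\geq2$ and $w\geq2$, then the fiber of $\mathcal X\to\Omega^{2,1}\Sigma^{2,1}\mathcal X$ is weakly $S^{a,2w}$-cellular, where $a=\min(2p-1,p+2w-1)$. Apply it to $\A^n\setminus0\simeq S^{2n-1,n}$ and its suspensions. We find that
\begin{equation}\label{eq:freud}
\A^n\setminus0\longrightarrow\Omega^\infty\Sigma^\infty(\A^n\setminus0)\quad\text{has $(2n-4)$-connected fiber for $n\geq3$.}
\end{equation}

\begin{proposition}\label{prop:comparison}
For $0\leq r<N$ there are pointed maps
\[\phi_r\colon\St_{r+1}(N)\longrightarrow\Omega^\infty(\Sigma^{-1}T^N\wedge\cP_r),\]
under which forgetting the last vector corresponds to $\cP_r\to\cP_{r-1}$, and such that $\phi_0$ is the stabilization map. If $N-r\geq3$, the fiber of $\phi_r$ is $(2(N-r)-4)$-connected.
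\end{proposition}

\begin{proof}
Let $W$ be the affine space of all tuples $(w_0,\dots,w_r)$ of vectors in $\A^N$. Let $V\subset W$ be the Stiefel variety, pointed by the standard frame. The section $\sum\lambda_iw_i$ of $\cO(1)^N$ on $W\times\PP^r$ has no zero on $V\times\PP^r$. It therefore defines a map $\Sigma^\infty(W/V)\to T^N\wedge\cP_r$. Since $W/V\simeq\Sigma V$, adjunction gives $\phi_r$. The compatibility and the description of $\phi_0$ follow from the construction.

For the connectivity we use induction on $r$, the case $r=0$ being \eqref{eq:freud}. There is a fiber sequence
\[\A^{N-r}\setminus0\longrightarrow\St_{r+1}(N)\longrightarrow\St_r(N),\]
see \cite[\S2.1]{AOSS}. Its first map sends $w$ in the span of $e_{r+1},\dots,e_N$ to $(e_1,\dots,e_r,w)$. The map induced on fibers by $\phi_r$ and $\phi_{r-1}$ is thus defined by the section
\[(\lambda_0,\dots,\lambda_{r-1},\lambda_rw)\quad\text{on }\A^{N-r}\times\PP^r.\]
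This section has a single zero, at $w=0$ and $\lambda=[0:\dots:0:1]$, and the zero is transverse. The complement of $[0:\dots:0:1]$ is $\A^1$-equivalent to $\PP^{r-1}$. By purity, the map from $\Sigma^\infty\A^{N-r}/(\A^{N-r}\setminus0)$ to the fiber of $T^N\wedge\cP_r\to T^N\wedge\cP_{r-1}$ is an equivalence. So the map on fibers is equivalent to the stabilization map of $\A^{N-r}\setminus0$, and \eqref{eq:freud} completes the induction.
\end{proof}

\subsection{A criterion for free summands}\label{ss:criterion}

\begin{corollary}\label{cor:criterion}
Let $X$ be a smooth affine $k$-variety of dimension $d$. Let $x$ be a unimodular row of length $N$ on $X$ with stable class $\xi$, and let $1\leq r<N$.
\begin{enumerate}
\item If $\ker x$ has a free summand of rank $r$, then $\xi$ lifts to $\Sigma^{-1}T^N\wedge\cP_r$.
\item The converse holds if $N-r\geq3$ and $d\leq2(N-r)-3$.
\end{enumerate}
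\end{corollary}

\begin{proof}
The dual of $\ker x$ is $\cO^N/\cO x$. A free summand of rank $r$ in this quotient gives a lift of $x$ to $\St_{r+1}(N)$. Composing with $\phi_r$ proves (1).

For (2), let $\mathcal F$ be the fiber of $\phi_r$. The obstructions to lifting a map from $X$ along $\phi_r$ lie in the groups $H^{i+1}(X,\pi_i^{\A^1}\mathcal F)$. These vanish, by connectivity if $i\leq2(N-r)-4$ and by dimension otherwise. We obtain a map $X\to\St_{r+1}(N)$ in the $\A^1$-homotopy category whose projection $x'$ to $\A^N\setminus0$ has stable class $\xi$. As $d\leq2N-4$, obstruction theory and \eqref{eq:freud} show that $x'$ is homotopic to $x$.

On $\St_{r+1}(N)$, the quotient of $\cO^N$ by the first vector is an extension of a bundle of rank $N-r-1$ by $\cO^r$. Hence the classifying map of $\cO^N/\cO x$ lifts to $\mathrm{B}\GL_{N-r-1}$. By affine representability of vector bundles \cite[Theorem 1]{AHW}, this module has a free summand of rank $r$, and so does its dual.
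\end{proof}

\section{Orientations modulo powers of two}\label{sec:orient}
Write $M_a=\Sph/2^a$, with structure maps $\Sph\xrightarrow{i}M_a\xrightarrow{p}\Sigma\Sph$ and Bockstein $\delta=ip$. The goal of this section is to construct the following objects for small $n$.

\begin{definition}
An \emph{orientation of $\cO(1)^n$ modulo $2^a$ on $\PP^r$} is a class in $M_a^0(\PP^r;n)$ whose restriction to $\PP^0$ is $i$.
\end{definition}

Section~\ref{ss:moore} shows that doubling $n$ allows us to increase $a$ by one. Section~\ref{ss:double} shows that, for $a=2$, quadrupling $n$ allows us to double $r$. The applications follow in Section~\ref{ss:applications}.

\subsection{Products with Moore coefficients}\label{ss:moore}
For $a\geq2$, the topological spectrum $M_a$ has a multiplication with two-sided unit $i$ for which $\delta$ is a derivation. It differs from its opposite by $i\circ\epsilon\circ(p\wedge p)$ for some $\epsilon$ in the topological stem $\pi_2^s=\Z/2$; see \cite{AT,Oka}. We fix such a multiplication. Associativity will not be needed.

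Combined with the Thom diagonal, it gives products $M_a^*(Y;n)\otimes M_a^*(Y;n')\to M_a^*(Y;n+n')$. A product of orientations is an orientation. Suppose that $n$ is even. The interchange of the two summands of $\cO(1)^n\oplus\cO(1)^n$ is then a constant matrix of determinant $1$, so it is $\A^1$-homotopic to the identity. Consequently
\begin{equation}\label{eq:comm}
uy+yu=2uy+\epsilon\,\delta u\,\delta y\qquad\text{for }u\in M_a^0(Y;n),\ y\in M_a^*(Y;n).
\end{equation}

\begin{lemma}\label{lem:lift}
Let $n$ be even and $a\geq2$. If $\cO(1)^n$ has an orientation modulo $2^a$ on $\PP^r$, then $\cO(1)^{2n}$ has an orientation modulo $2^{a+1}$ on $\PP^r$.
\end{lemma}

\begin{proof}
Let $u$ be the given orientation. Let $\varpi\colon M_a\to M_1$ be a reduction map, so that $\varpi i=i$ and $p\varpi=2^{a-1}p$. There is a cofiber sequence
\[M_{a+1}\longrightarrow M_a\xrightarrow{\varpi\delta}\Sigma M_1.\]
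By \eqref{eq:comm} and $\delta^2=0$, we have $\delta(u^2)=2u\,\delta u$. Twice the identity of $M_1$ is $i\eta p$, with $\eta$ the topological Hopf map. Hence $2\varpi=2^{a-1}i\eta p=0$, and $u^2$ lifts to $M_{a+1}$.

The restriction of a lift to $\PP^0$ lies in $\pi_{0,0}M_{a+1}=\GW(k)/2^{a+1}$ and is congruent to $1$ modulo $2^a$. It is therefore a unit. Multiplying by a representative of its inverse gives an orientation.
\end{proof}

\subsection{Doubling the projective space}\label{ss:double}
Here the coefficients are $M_2=\Sph/4$, and $u^4$ means $(u^2)^2$.

\begin{lemma}\label{lem:fourth}
Let $n$ be even, and let $Y=O_1\cup O_2$ be a union of two open subsets of a projective space. If $u,u'\in M_2^0(Y;n)$ agree on $O_1$ and agree on $O_2$, then $u^4=u'^4$.
\end{lemma}

\begin{proof}
A class that vanishes on both $O_1$ and $O_2$ has square zero, because its square lifts to the cohomology of $Y$ relative to $O_1\cup O_2$. This applies to $y=u'-u$ and to $z=u'^2-u^2$. By \eqref{eq:comm},
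\[z=2uy+\epsilon\,\delta u\,\delta y,\qquad u'^4-u^4=2u^2z+\epsilon\,\delta(u^2)\,\delta z.\]
Since $4=0$ and $2\epsilon=0$, the first formula gives $2z=0$. Since $\delta$ is a derivation with $\delta^2=0$, it also gives $\delta z=2\delta(uy)$, whence $\epsilon\,\delta z=0$. Both terms in the second formula therefore vanish.
\end{proof}

\begin{proposition}\label{prop:double}
Let $n$ be even and $r\geq1$. If $\cO(1)^n$ has an orientation modulo $4$ on $\PP^r$, then $\cO(1)^{4n}$ has an orientation modulo $4$ on $\PP^{2r}$.
\end{proposition}

\begin{proof}
Let $u$ be the given orientation, and let $Y\subset\PP^{2r}$ be open. A nowhere vanishing section $\alpha$ of $\cO(1)^{r+1}$ on $Y$ defines a morphism $Y\to\PP^r$ and an identification of the pullback of $\cO(1)$ with $\cO(1)$. It thus defines a class $\alpha^*u\in M_2^0(Y;n)$. If $\alpha$ and $\alpha'$ are linearly independent at every point of $Y$, then $(1-t)\alpha+t\alpha'$ has no zero on $Y\times\A^1$. In that case $\alpha^*u=\alpha'^*u$.

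Consider the three sections
\[\alpha_0=(\lambda_0,\dots,\lambda_r),\qquad \alpha_1=(\lambda_{r+1},\dots,\lambda_{2r},0),\qquad \alpha_2=(0,\lambda_{r+1},\dots,\lambda_{2r}).\]
The open sets $U=\{\alpha_0\neq0\}$ and $U'=\{\alpha_1\neq0\}$ cover $\PP^{2r}$. At each point of $U'$, the first nonzero entries of $\alpha_1$ and $\alpha_2$ are in different positions. So these two sections are linearly independent on $U'$, and $\alpha_1^*u=\alpha_2^*u$ there.

For $j=1,2$, let $O_j\subset U\cap U'$ be the open set where $\alpha_0$ and $\alpha_j$ are linearly independent. A nonzero vector cannot be proportional to two independent vectors, so $O_1\cup O_2=U\cap U'$. The classes $\alpha_0^*u$ and $\alpha_1^*u=\alpha_2^*u$ agree on $O_1$ and on $O_2$. By Lemma~\ref{lem:fourth}, their fourth powers agree on $U\cap U'$.

The Mayer--Vietoris sequence now gives a class in $M_2^0(\PP^{2r};4n)$ extending $(\alpha_0^*u)^4$. It is an orientation because $\PP^0\subset U$.
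\end{proof}

\begin{theorem}\label{thm:orient}
Let $r$ be a power of $2$ and let $e\geq2$. If $2^{e-1}r^2$ divides $N$, then $\cO(1)^N$ has an orientation modulo $2^e$ on $\PP^r$.
\end{theorem}

\begin{proof}
On $\PP^1$, the transition matrix of $\cO(1)^2$ is $\mathrm{diag}(t,t)$. It acts on $T^2$ over $\Gm$ as $\langle t^2\rangle=1$. The unit classes on the two standard charts therefore glue, and $\cO(1)^2$ has an orientation modulo $4$ on $\PP^1$.

Repeated use of Proposition~\ref{prop:double} gives an orientation of $\cO(1)^{2r^2}$ modulo $4$ on $\PP^r$. Applying Lemma~\ref{lem:lift} $e-2$ times proves the case $N=2^{e-1}r^2$. The general case follows by taking products.
\end{proof}

\subsection{Free summands and vector fields}\label{ss:applications}

\begin{theorem}\label{thm:rows}
Let $X$ be a smooth affine $k$-variety of dimension $d$. Let $x$ be a unimodular row of length $N$ on $X$ whose stable class $\xi$ is killed by $2^e$, where $e\geq2$. Let $r$ be a power of $2$ such that $2^{e-1}r^2$ divides $N$ and $d\leq2(N-r)-3$. Then $\ker x$ has a free summand of rank $r$.
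\end{theorem}

\begin{proof}
The hypotheses force $N-r\geq3$. Since $2^e\xi=0$, there is a map $\bar\xi\colon X_+\wedge M_e\to\Sigma^{-1}T^N$ with $\bar\xi\circ(1\wedge i)=\xi$. By duality, the orientation of Theorem~\ref{thm:orient} is a map $u\colon\Sph\to M_e\wedge\cP_r$ lifting $i$. The composite
\[\Sigma^\infty X_+\xrightarrow{1\wedge u}X_+\wedge M_e\wedge\cP_r\xrightarrow{\bar\xi\wedge1}\Sigma^{-1}T^N\wedge\cP_r\]
lifts $\xi$. We conclude by Corollary~\ref{cor:criterion}(2).
\end{proof}

\begin{theorem}\label{thm:fields}
Let $s\geq2$ and $r$ be powers of $2$, and suppose that $-1$ is a sum of $s$ squares in $k$. If $sr^2$ divides $N$, then $\spn(X_q)\geq r$ for every nondegenerate form $q$ in $N$ variables over $k$.
\end{theorem}

\begin{proof}
We may take $q=\sum a_ix_i^2$. The tangent module is the kernel of $(a_1x_1,\dots,a_Nx_N)$, which is isomorphic to the kernel of $x=(x_1,\dots,x_N)$. It is free if $N=2$. Otherwise $N\geq2r+2$, so that $\dim X_q\leq2(N-r)-3$.

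The self-map $(x_1,\dots,x_N)\mapsto(x_1^2,x_2,\dots,x_N)$ of $\A^N\setminus0$ has degree $h$. On $X_q$ we have $x_1^2\equiv a_1^{-1}$ modulo $(x_2,\dots,x_N)$. Elementary operations therefore carry the row $(x_1^2,x_2,\dots,x_N)$ to $e_1$, and so the stable class of $x$ satisfies $h\xi=0$.

The Pfister form $2s\langle1\rangle$ is isotropic over $k$, hence hyperbolic. Thus $2s=sh$ in $\GW(k)$, and $2s\xi=0$. Apply Theorem~\ref{thm:rows} with $2^e=2s$.
\end{proof}

Taking for $r$ the largest power of $2$ with $sr^2\leq2^v$ gives the lower bound in \eqref{eq:main}.

\section{Quadrics with few vector fields}\label{sec:upper}
We turn to Theorem~\ref{thm:C}. In Section~\ref{ss:examples} we define the quadrics and move the obstruction to a ring spectrum $\I$ attached to a Pfister form. Section~\ref{ss:cobordism} computes the algebraic cobordism of $\I$. Section~\ref{ss:filtration} deduces that vector fields over a field of level $2^e$ force a topological map to have Adams filtration greater than $e$. Section~\ref{ss:Ktheory} bounds that filtration.

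\subsection{The examples and their obstruction}\label{ss:examples}
Write $s=2^e$ with $1\leq e<v$, and choose $m$ with $2^m>N$. Let $k_0$ be the function field of the real projective quadric $\sum_{i=0}^sx_i^2=0$; it has level $s$. Put
\[F=\R((t_1))\cdots((t_m))\ \subset\ k=k_0((t_1))\cdots((t_m)).\]
The field $k$ also has level $s$. Let $Q$ be the projective quadric of the Pfister form $\bigotimes_{i=1}^m\langle1,t_i\rangle$. We take for $q=x_1^2+q'(x_2,\dots,x_N)$ any $N$-dimensional subform of this form containing $\langle1\rangle$, and we set $X=X_q$ over $k$.

Let $\check C(Q)$ be the \v Cech nerve of $Q$. Define $\I$, over $F$ or $k$, as the cofiber of $\Sigma^\infty\check C(Q)_+\to\Sph$. It is an idempotent commutative ring spectrum. Its pullback to any $Q$-scheme is zero, so smashing with $\I$ kills all Thom spectra over smooth varieties that map to $Q$.

Fix $1\leq r<N$, and note that $r\leq2^m-2$. Let $\cY$ be the fiber of $\cP_r\to\Sph$, and let $\theta\in\pi_{-1,0}\cY$ be the connecting map. Both are defined over $\mathbb Q$.

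\begin{lemma}\label{lem:obstruction}
If $\spn(X)\geq r$, then $\rho\theta$ vanishes in $\pi_{-2,-1}(\I\wedge\cY)(k)$.
\end{lemma}

\begin{proof}
Collapsing $\A^1\times(\A^{N-1}\setminus0)$ gives the standard equivalence
\[\A^N\setminus0\longrightarrow(\Gm)_+\wedge T^{N-1}\longrightarrow\Gm\wedge T^{N-1}.\]
The quadric $X$ meets the $x_1$-axis transversally in the two points $\pm e_1$, and $e_1$ is the base point. Up to a unit of $\GW(k)$, the stable class of the coordinate row is therefore $(\rho\wedge T^{N-1})\circ c$, where $c\colon X_+\to T^{N-1}$ is the collapse at $P=-e_1$. Corollary~\ref{cor:criterion}(1) gives $(\rho\theta\wedge T^{N-1})\circ c=0$. It remains to show that $\I\wedge c$ has a section.

Let $\bar X$ be the projective closure of $X$. Its boundary is a subquadric of $Q$, so $\I\wedge X_+\simeq\I\wedge\bar X_+$ by purity. The complement of the tangent hyperplane section at $P$ is an affine space. The rest of $\bar X\setminus P$ is the punctured cone over the quadric $q'=0$, which is smooth and maps to $Q$. Hence the structure map $\I\wedge(\bar X\setminus P)_+\to\I$ is an equivalence. It follows that the cofiber sequence $(\bar X\setminus P)_+\to\bar X_+\to T^{N-1}$ splits after smashing with $\I$.
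\end{proof}

\subsection{The cobordism of $\I$}\label{ss:cobordism}
For $K=F$ or $k$, let $A(K)$ be the quotient of $K^M_*(K)/2$ by the annihilator of $\{-t_1,\dots,-t_m\}$. Each $\{t_i\}$ annihilates this symbol, and iterated residues show that
\[A(F)=K^M_*(\R)/2=\F_2[\rho],\qquad A(k)=K^M_*(k_0)/2.\]
Vishik \cite[\S3]{Vishik} computes, for any nonzero pure symbol of degree $m$, the ring
\[\pi_{*,*}(H\F_2\wedge\I)(K)=A(K)[r_0,\dots,r_{m-1}]/(r_i^2-\rho r_{i+1}:0\leq i\leq m-2),\]
where $r_i$ has coweight $2^i$. In particular $\pi_0(H\F_2\wedge\I)=A(K)$, and each $\pi_j(H\F_2\wedge\I)$ is a cyclic graded $A(K)$-module.

\begin{lemma}\label{lem:MGL}
There is a polynomial ring $\Lambda$ over $\F_2$, on some of the generators $a_i\in\pi_{2i,i}\MGL$ of the Lazard ring, such that for $K=F$ and $K=k$ the natural map
\[A(K)\otimes\Lambda\longrightarrow\pi_{*,*}(\MGL\wedge\I)(K)\]
is bijective in coweights at most $2^m-2$.
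\end{lemma}

\begin{proof}
Put $B=\MGL\wedge\I$. The class of a smooth projective variety mapping to $Q$ vanishes in $\pi_{*,*}B$. A point of degree two shows that $2=0$ there. For $1\leq n<m$, a smooth subquadric of $Q$ of dimension $i=2^n-1$ has additive Chern number $2(i+2)-2^{i+1}\equiv2\pmod4$. We may thus take the generator $a_i$ to be an odd multiple of its class plus twice another class. This $a_i$ has even Chern numbers and vanishes in $\pi_{*,*}B$.

Let $J$ be the set of the remaining indices $i\geq1$. Put $\Lambda=\F_2[a_i:i\in J]$ and $B'=B/(a_i:i\in J)$. The Hopkins--Morel--Hoyois equivalence $\MGL/(a_1,a_2,\dots)\simeq H\Z$ of \cite{Hoyois} gives
\[H\F_2\wedge\I\simeq B'/(2,a_1,a_3,\dots,a_{2^{m-1}-1}).\]
The elements killed on the right are zero in $\pi_{*,*}B$. So the right side is a sum of shifts of $B'$, one in each coweight $0,1,\dots,2^m-1$. Hence $\pi_0B=\pi_0B'=A(K)$. For $0<j<2^m$, both $\pi_0B'$ and $\pi_jB'$ occur as summands of $\pi_j(H\F_2\wedge\I)$. A cyclic graded module over the connected ring $A(K)$ is indecomposable, so $\pi_jB'=0$.

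Now restore the generators $a_i$ with $i\in J$ and $i<2^m$, one at a time. The others do not affect coweights below $2^m$. We claim that at each stage $E$, the map from the corresponding polynomial ring over $A(K)$ to $\pi_*E$ is onto in coweights $\leq2^m-1$ and bijective in coweights $\leq2^m-2$. This holds for $B'$. Suppose that it holds for $E/a_i$, and consider the exact sequence
\[\pi_{j+1}E\to\pi_{j+1}(E/a_i)\to\pi_{j-i}E\xrightarrow{a_i}\pi_jE\to\pi_j(E/a_i).\]
Surjectivity for $E$ follows by induction on $j$. For $j\leq2^m-2$ the first map is onto, so multiplication by $a_i$ is injective. Injectivity for $E$ then also follows by induction on $j$.
\end{proof}

In $A(k)$ we have $\rho^e\neq0$ and $\rho^{e+1}=0$. As a graded $\F_2[\rho]$-module, $A(k)$ is a direct sum of cyclic modules:
\begin{equation}\label{eq:cyclic}
A(k)=\bigoplus_z\F_2[\rho]/(\rho^{n(z)})\cdot z.
\end{equation}
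One of the generators is $z=1$, with $n(1)=e+1$.

\begin{lemma}\label{lem:generators}
Each generator $z$ lifts to a homogeneous element $\tilde z\in\pi_0\I(k)$ with $\rho^{n(z)}\tilde z=0$. We may take $\tilde1=1$.
\end{lemma}

\begin{proof}
The form $h$ is the transfer of $\langle\sqrt{-t_1}\rangle$ from $k(\sqrt{-t_1})$, a field over which $Q$ has a point. So $h=0$ in $\pi_{0,0}\I$. By \cite{MorelWitt}, $K^{MW}_*(k_0)/h$ is the sum of the powers of the fundamental ideal of the Witt ring $W(k_0)$, and $\rho$ acts on it as $\pm2$. It therefore suffices to lift $z$, of degree $j$ say, to a Witt class in the $j$-th power of this ideal that is killed by $2^{n(z)}$.

If $n(z)=e+1$, any lift will do, since $2^{e+1}=0$ in $W(k_0)$. Suppose $n=n(z)\leq e$. The annihilator of a nonzero pure symbol modulo $2$ is generated in degree one \cite[Theorem 3.3]{OVV}. Hence $z$ is a sum of symbols $\{c_1,\dots,c_j\}$ with $\rho^n\{c_1\}=0$. By the Arason--Pfister theorem, the corresponding Pfister forms are killed by $2^n$. Their sum is the required lift.
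\end{proof}

\subsection{From the level to Adams filtration}\label{ss:filtration}
Let $Z_f$ be the $f$-th smash power of the fiber of $\Sph\to\MGL$. We write $E_{\R}$ for the real realization of a spectrum $E$ defined over $\mathbb Q$. The realization of $\MGL$ is $\mathrm{MO}$, a sum of shifts of $H\F_2$. Thus $(Z_f)_{\R}$ is a mod $2$ Adams tower for the topological sphere.

\begin{proposition}\label{prop:filtration}
If $\spn(X)\geq r$, then the unit of $(\Sph/Z_{e+1})_{\R}$ lifts to $\pi_0(\cP_r\wedge\Sph/Z_{e+1})_{\R}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:generators}, each $\tilde z$ extends over $k$ to a map from a $\Gm$-desuspension of $\Sph/\rho^{n(z)}$ to $\I$. For $E\in\SH(F)$, base change and multiplication in $\I$ give a natural map
\[\Phi_E\colon\bigoplus_z\pi_j\big(\I\wedge E\wedge\cY\wedge\Sph/\rho^{n(z)}\big)(F)\longrightarrow\pi_j(\I\wedge E\wedge\cY)(k),\]
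compatible with long exact sequences.

First let $E=Z_f/Z_{f+1}=\MGL\wedge Z_f$. Then $E\wedge\cY$ is a sum of spectra $\Sigma^{-f}T^n\wedge\MGL$ with $n\geq f-r$. In coweights $j\leq0$, only the coweights at most $r$ of $\MGL\wedge\I$ occur, so Lemma~\ref{lem:MGL} applies. It has two consequences.
\begin{enumerate}
\item[(a)] $\Phi_E$ is bijective for $j\leq0$. This follows from \eqref{eq:cyclic}, since $\rho$ is injective on $\F_2[\rho]\otimes\Lambda$.
\item[(b)] $\pi_{a,b}(\I\wedge E\wedge\cY)(F)=0$ if $a\leq b$ and $a-2b+f<0$. Indeed, $\F_2[\rho]\otimes\Lambda$ lives in bidegrees $(a',b')$ with $a'\geq2b'$.
\end{enumerate}

Now let $E=\Sph/Z_{e+1}$, an iterated extension of the spectra $Z_f/Z_{f+1}$ with $f\leq e$. By the five lemma, the property of being bijective for $j<0$ and onto for $j=0$ passes to extensions. So $\Phi_E$ is injective for $j=-1$.

By Lemma~\ref{lem:obstruction}, the image of $\rho\theta$ in the summand $z=1$ is killed by $\Phi_E$, and is therefore zero. Hence, over $F$,
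\[\rho\theta=\rho^{e+1}y\quad\text{for some }y\in\pi_{e-1,e}(\I\wedge E\wedge\cY)(F).\]
This group vanishes by (b), because $(e-1)-2e+f<0$ for $f\leq e$. Thus $\rho\theta=0$ in $\pi_{-2,-1}(\I\wedge E\wedge\cY)(F)$.

Let $F'$ be the real closure of $F$ at the ordering in which all $t_i$ are positive. By Bachmann's theorem \cite{Bachmann}, $\SH(F')[\rho^{-1}]$ is the topological stable homotopy category. On spectra defined over $\mathbb Q$, the resulting functor is real realization. As $Q(F')=\emptyset$, this functor kills $Q_+$ and takes $\I$ to the sphere. So $\theta_{\R}$ vanishes in $\pi_{-1}(\cY\wedge E)_{\R}$, which is the assertion.
\end{proof}

\subsection{A bound from $K$-theory}\label{ss:Ktheory}
In this subsection all spectra are topological and $2$-completed. Let $r=2g$ be even, and let $\ell$ be the tautological bundle on $\R P^{2g}$. Then $D=(\cP_r)_{\R}$ is the dual of the Thom spectrum of $N(1-\ell)$. Let $D'$ be the dual of the Thom spectrum of $\frac N2(1-H)$ over $\C P^g$, with $H$ the Hopf bundle. The projection $\R P^{2g}\to\C P^g$ pulls $H$ back to $L=\ell\otimes\C$, and so induces $D'\to D$.

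\begin{lemma}\label{lem:even}
Let $E=\MU$ or $\MU\wedge\MU$. The Adams $E_2$-term of $E\wedge D$ lies in even stems. Every class in $\pi_0(E\wedge D)$ of Adams filtration at least $f$ is the image of such a class in $\pi_0(E\wedge D')$.
\end{lemma}

\begin{proof}
Use the Thom isomorphism and change of rings. The $E_2$-term of $E\wedge D$ is a sum of even shifts of the cohomology of the exterior algebra on the Milnor operations, with coefficients in $H^*(\R P^{2g};\F_2)=\F_2[w]/(w^{2g+1})$. This is the cohomology of the complex
\[\F_2[q_0,q_1,\dots]\{w^{2j+1}\}_{0\leq j<g}\longrightarrow\F_2[q_0,q_1,\dots]\{w^{2j}\}_{0\leq j\leq g},\qquad w^{2j+1}\longmapsto\sum_iq_iw^{2j+2^{i+1}}.\]
The differential is triangular with $q_0$ on the diagonal, hence injective. Its target is the corresponding term for $D'$, which lies in even stems. So both spectral sequences collapse, and the map between them is onto. The last claim follows by completeness.
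\end{proof}

\begin{proposition}\label{prop:Ktheory}
Let $1\leq e<v$, $l=2^{v-e}$ and $g=2l+e-2$. The unit of $(\Sph/Z_{e+1})_{\R}$ does not lift to $\pi_0(D\wedge(\Sph/Z_{e+1})_{\R})$.
\end{proposition}

\begin{proof}
Suppose that it lifts, and drop the subscripts $\R$. The $E_2$-term of $\MU\wedge D$ vanishes in stem $-1$. By convergence, the map $\pi_{-1}(\MU\wedge D\wedge Z_{e+1})\to\pi_{-1}(\MU\wedge D\wedge Z_e)$ is zero. The image of our lift in $\pi_0(\MU\wedge D\wedge\Sph/Z_e)$ therefore comes from a class $u\in\pi_0(\MU\wedge D)$. As $e\geq1$, the restriction of $u$ to a point is a $2$-adic unit.

Modulo $Z_e$, the class $u$ comes from the sphere. So the difference of its two images in $\pi_0(\MU\wedge\MU\wedge D)$ has Adams filtration at least $e$. By Lemma~\ref{lem:even}, this difference is the pullback of a class
\[\sum_{n=0}^g y_n\,x^n\,U\in\pi_0(\MU\wedge\MU\wedge D')\]
of filtration at least $e$. Here $x$ and $U$ are the first Chern class and the Thom class in the left factor, and $y_n\in\pi_{2n}(\MU\wedge\MU)$. The homology of $\MU\wedge\MU\wedge D'$ is torsion-free, so the integral Hurewicz image of each $y_n$ is divisible by $2^e$.

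For an odd integer $\kappa>0$, map $\MU\wedge\MU$ to $K$-theory by the Todd orientation on the left, and by the Todd orientation followed by $\psi^\kappa$ on the right. Rationally, and up to powers of the Bott element, this sends the standard homology generators of degree $2i$ in the two factors to $\pm1/(i+1)!$ and $\pm\kappa^i/(i+1)!$. The $2$-adic valuation of $(i+1)!$ is at most $i$. Hence the image of $y_n$ is given by a polynomial in $2^{e-n}\Z_2[\kappa]$.

We have $K^0(\R P^{2g})=\Z_2\oplus(\Z/2^g)\gamma$, where $\gamma=L-1$, $\gamma^2=-2\gamma$ and $\psi^\kappa\gamma=\gamma$. For $n\geq1$, the class $x^n$ maps to $\pm2^{n-1}\gamma$. Keeping the names $u$ and $U$ for the images in $K$-theory, we find that
\[\psi^\kappa u-u=P(\kappa)\,\gamma\,U\qquad\text{for a polynomial }P\in2^{e-1}\Z_2[\kappa].\]
On the other hand, the formula for $\psi^\kappa$ on a Thom class gives
\[\psi^\kappa U=\Big(\frac{1+L+\dots+L^{\kappa-1}}{\kappa}\Big)^{-N/2}U=\Big(1+\frac{1-\kappa^{N/2}}2\,\gamma\Big)U.\]
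Write $u=(a+b\gamma)U$, where $a$ is a unit. Comparing the two formulas, we obtain
\begin{equation}\label{eq:congruence}
(a-2b)\,\frac{1-\kappa^{N/2}}2\equiv P(\kappa)\pmod{2^g}\qquad\text{for all odd }\kappa>0.
\end{equation}

Put $\kappa=2j+1$, and take the $l$-th finite difference in $j$ at $j=0$. This operation sends $j^i$ to $0$ for $i<l$, to $l!$ for $i=l$, and to a multiple of $l!$ for $i>l$. Let $\nu$ be the $2$-adic valuation, so that $\nu(l!)=l-1$. The right side of \eqref{eq:congruence} yields a number of valuation at least
\[(e-1)+l+(l-1)=g.\]
On the left side, the coefficient of $j^i$ is a unit times $2^{i-1}\binom{N/2}{i}$. Its valuation is at least $v-2+i-\nu(i)$, with equality for $i=l$. Since $l\geq2$ is a power of $2$, we have $i-\nu(i)>l-\nu(l)$ for all $i>l$. The left side therefore yields a number of valuation exactly
\[(v-2+l-\nu(l))+(l-1)=g-1.\]
This contradicts \eqref{eq:congruence}.
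\end{proof}

\begin{theorem}\label{thm:upper}
Let $s=2^e$ with $1\leq e<v$. The quadric $X$ of Section~\ref{ss:examples} is defined over a field of level $s$ and satisfies $\spn(X)<4\cdot2^v/s+2e-4$.
\end{theorem}

\begin{proof}
Let $r=4\cdot2^v/s+2e-4$, which is $2g$ for the integer $g$ of Proposition~\ref{prop:Ktheory}. If $r\geq N$ there is nothing to prove, since $X$ has dimension $N-1$. Otherwise, $\spn(X)\geq r$ would give, by Proposition~\ref{prop:filtration}, the lift excluded by Proposition~\ref{prop:Ktheory}.
\end{proof}

\end{document}
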